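\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\TPC}{\textsc{Temporal Path Cover}\xspace}
\newcommand{\TDPC}{\textsc{Temporally Disjoint Path Cover}\xspace}
\newcommand{\tmax}{t_{\max}}
\newcommand{\tinf}{t_{\infty}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Op}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bigO}{\mathcal{O}}
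\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\dep}{dep}

\title{Algorithms and a dichotomy for path covers of temporal digraphs:\\ exactly when Dilworth is dynamic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal digraph, each arc is available at certain time-steps only, and a temporal path must use its arcs at increasing times. \TPC asks for the fewest temporal paths that cover all vertices. Chakraborty, Dailly, Foucaud and Klasing [MFCS'24] solved it in time $\bigO(\ell n^2+n^3)$ on temporal oriented trees with $n$ vertices and at most $\ell$ labels per arc. They also proved that, as in Dilworth's theorem, the optimum on such trees equals the largest number of pairwise unreachable vertices.

We lower the running time to $\bigO(\ell n)$, with an algorithm that is linear in the size of the input. We then determine how far the min--max equality extends. On a DAG, it holds for every choice of time labels and every set of vertices to be covered if and only if every cycle of the DAG is antidirected. For all these DAGs we find an optimal cover and an optimal antichain in almost-linear time. We also give the corresponding characterization for arbitrary digraphs.

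Finally, we prove a dichotomy for the classes of digraphs that contain the single arc and are closed under gluing at a vertex. If all cycles in the class are antidirected, then the Dilworth property holds and the problem is solvable in almost-linear time. Otherwise the property fails and the problem is NP-complete.
\end{abstract}

\section{Introduction}

Dilworth's theorem~\cite{dilworth} can be read as a statement about directed acyclic graphs (DAGs). Call a set of vertices an \emph{antichain} if no directed path contains two of them. Applied to the reachability order on a set $S$ of vertices, the theorem gives the following.

\begin{theorem}[Dilworth~\cite{dilworth}]
Let $S$ be a set of vertices of a DAG. The fewest directed paths needed to cover $S$ is the size of a largest antichain contained in $S$.
\end{theorem}

Fulkerson~\cite{fulkerson} derived the theorem from bipartite matching, which makes both optima computable in polynomial time.

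In a \emph{temporal digraph}, each arc carries a set of \emph{labels}, the time-steps at which it may be used. A \emph{temporal path} uses its arcs at strictly increasing time-steps, and a \emph{temporal antichain} is a set of vertices no two of which lie on a common temporal path. Reachability is no longer transitive, and Dilworth's theorem can fail. Chakraborty, Dailly, Foucaud and Klasing~\cite{CDFK} asked when it survives. They say that a class of temporal digraphs has the \emph{Dilworth property} if, in each member, a smallest cover of the vertices by temporal paths has the size of a largest temporal antichain. They proved that finding a smallest cover is NP-hard on temporal DAGs, and obtained the following main positive result.

\begin{theorem}[\cite{CDFK}]\label{thm:old}
Temporal oriented trees have the Dilworth property. A minimum temporal path cover of such a tree, with $n$ vertices and at most $\ell$ labels per arc, can be found in time $\bigO(\ell n^2+n^3)$.
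\end{theorem}

Their proof shows that the graph of temporally connected pairs is weakly chordal, and then computes a clique cover of it. That graph can have $\Theta(n^2)$ edges. To our knowledge, neither the running time nor the class of digraphs in Theorem~\ref{thm:old} has been improved; see~\cite{Cioni,Par} for recent accounts.

\medskip\noindent\textbf{Main objectives.} We answer three questions raised by Theorem~\ref{thm:old}.
\begin{enumerate}
\item[(a)] How fast can the problem be solved on temporal oriented trees?
\item[(b)] On which underlying digraphs does Dilworth's theorem hold, whatever the labels are?
\item[(c)] Does tractability end where Dilworth's theorem ends?
\end{enumerate}

\noindent\textbf{Our results.} The central problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\TPC (TPC)\\[2pt]
\textsf{Input:} A temporal digraph $\D$ and an integer $k$.\\
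\textsf{Problem:} Can the vertices of $\D$ be covered by at most $k$ temporal paths?
\end{minipage}}
\end{center}

Throughout, $n$ is the number of vertices and $m$ is the total number of labels, summed over all arcs. The input therefore has size $\Theta(n+m)$, and $m\le \ell n$ for oriented trees. Our first result answers (a).

\begin{restatable}{theorem}{thmtrees}\label{thm:trees}
A minimum temporal path cover and a maximum temporal antichain of a temporal oriented tree can be computed in time $\bigO(n+m)$, and hence in time $\bigO(\ell n)$.
\end{restatable}

Each path is returned as its pair of end-vertices, which determines its route. Some such convention is necessary, since the paths of a minimum cover can have total length $\Omega(n^2)$.

The algorithm works from the leaves upwards and never builds the graph of connected pairs. Each subtree offers some unfinished paths to the rest of the tree. We show that one offer is optimal for all deadlines simultaneously, by maintaining one antichain for every deadline. The argument also applies to a much larger class than trees.

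A \emph{cycle} of a digraph is either a \emph{digon} (two opposite arcs) or a subdigraph that is an orientation of an undirected cycle of length at least three. A \emph{transit vertex} of a cycle is the head of one of its arcs and the tail of another. A cycle with no transit vertex is \emph{antidirected}, and we call a digraph \emph{transit-free} if all its cycles are antidirected. Transit-free digraphs are DAGs. They include oriented trees and all bipartite graphs oriented from one side to the other, so their treewidth is unbounded. For a set $S$ of vertices, let $\pc(S)$ be the fewest temporal paths that cover $S$, and let $\alpha(S)$ be the size of a largest temporal antichain in $S$.

\begin{restatable}{theorem}{thmfree}\label{thm:free}
If the underlying digraph is transit-free, then $\pc(S)=\alpha(S)$ for every set $S$ of vertices. An optimal cover of $S$ and an optimal antichain in $S$ can be computed deterministically in time $(n+m)^{1+o(1)}$.
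\end{restatable}

With a single time-step, this problem already contains minimum edge cover in bipartite graphs. A linear bound in Theorem~\ref{thm:free} would thus give a linear-time algorithm for bipartite matching.

Call $D$ a \emph{Dilworth digraph} if $\pc(S)=\alpha(S)$ for every labelling of $D$ and every set $S$ of vertices. As in the static theorem, we quantify over $S$. Without this, no characterization by forbidden subdigraphs could exist: if a pendant sink is attached to every vertex of any digraph, then the equality holds for the whole vertex set under every labelling. The next theorem answers (b).

\begin{restatable}{theorem}{thmchar}\label{thm:char}
A digraph is a Dilworth digraph if and only if
\begin{enumerate}
\item[\textup{(C1)}] each of its cycles of length at least three is antidirected, and
\item[\textup{(C2)}] it has no four distinct vertices $v,x,y,z$ such that $xv$, $yv$, $vy$ and $vz$ are arcs.
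\end{enumerate}
In particular, a DAG is a Dilworth digraph if and only if it is transit-free.
\end{restatable}

A \emph{$1$-sum} of two disjoint digraphs is obtained by identifying a vertex of one with a vertex of the other. Call a class of digraphs \emph{tree-closed} if it contains the single arc and is closed under isomorphism and $1$-sums. The oriented trees with at least one arc form the smallest tree-closed class. For all tree-closed classes the answer to (c) is yes, with the Dilworth property understood exactly as in~\cite{CDFK}.

\begin{restatable}{theorem}{thmdich}\label{thm:dich}
Let $\K$ be a tree-closed class, and consider the temporal digraphs whose underlying digraph is in $\K$.
\begin{enumerate}
\item[(a)] If every member of $\K$ is transit-free, then they have the Dilworth property, and \TPC can be solved on them in time $(n+m)^{1+o(1)}$.
\item[(b)] Otherwise, they do not have the Dilworth property, and \TPC is NP-complete on them.
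\end{enumerate}
\end{restatable}

For example, fix any cycle that is not antidirected. Then \TPC is NP-complete on cacti all of whose cycles are copies of this one. Taking the digon shows that the problem is NP-complete even if the underlying undirected graph is a tree. So the word ``oriented'' cannot be dropped from Theorems~\ref{thm:old} and~\ref{thm:trees}, unless $\mathrm{P}=\mathrm{NP}$.

In \TDPC (TD-PC), also introduced in~\cite{CDFK}, no two paths may occupy a vertex at the same time. It is NP-hard on temporal oriented trees, and solvable in time $\bigO(\ell n^2)$ on temporal rooted directed trees~\cite{CDFK}. Theorem~\ref{thm:trees} has the following consequence for this problem.

\begin{restatable}{corollary}{cordisjoint}\label{cor:disjoint}
In time $\bigO(n+m)$, the vertex set $V$ of a temporal oriented tree can be partitioned into at most $2\alpha(V)-1$ temporal paths, and that of a temporal rooted directed tree into $\alpha(V)$ temporal paths.
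\end{restatable}

Thus TD-PC has a linear-time $2$-approximation on the first class and a linear-time exact algorithm on the second. Table~\ref{tab} collects the algorithmic results.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
underlying digraphs & Dilworth property & TPC in \cite{CDFK} & TPC here\\
\hline\hline
rooted directed trees (also for TD-PC) & yes \cite{CDFK} & $\bigO(\ell n^2)$ & $\bigO(\ell n)$\\
oriented trees & yes \cite{CDFK} & $\bigO(\ell n^2+n^3)$ & $\bigO(\ell n)$\\
transit-free digraphs & yes & -- & $(n+m)^{1+o(1)}$\\
any tree-closed class, not all transit-free & no & NP-c.\ for all DAGs & NP-c.\\
\hline
\end{tabular}
\caption{Earlier and new bounds.}\label{tab}
\end{table}

\medskip\noindent\textbf{Further related work.} Cioni et al.~\cite{Cioni} observed that, among the classes studied in~\cite{CDFK}, the tractable ones are those with the Dilworth property. Under the promise that this property holds, they compute the optimum value in polynomial time, and they show that an optimal cover cannot be found in polynomial time unless $\mathrm{P}=\mathrm{NP}$. They also prove NP-hardness for feedback vertex set number one, and Par~\cite{Par} proves it for vertex cover number two. Those hardness results bound a parameter of the undirected graph, whereas Theorem~\ref{thm:dich} prescribes the oriented pieces from which the instance is glued. Path covers of static trees and graphs of bounded treewidth are studied in~\cite{FMMR}.

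Several of our ingredients are classical. The sweep in Section~\ref{sec:vertex} is a greedy matching in a convex bipartite graph, in the spirit of Glover~\cite{Glover}. Section~\ref{sec:block} uses the alternating-path proof of K\H{o}nig's theorem, which we implement on a time-expanded network~\cite{FF}. Our reduction encodes clauses as in hardness proofs for job interval selection~\cite{Keil,NH,Spieksma}, and confines paths to time windows by counting, as is also done in~\cite{CDFK,Par}.

\medskip\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:trees} and~\ref{thm:free} are proved together in Section~\ref{sec:alg}. Section~\ref{sec:char} contains the characterization, Section~\ref{sec:dich} the dichotomy, and Section~\ref{sec:disjoint} the proof of Corollary~\ref{cor:disjoint}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

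Digraphs are finite and have no loops or parallel arcs. We write $uv$ for the arc from $u$ to $v$. Connectivity, degrees, bridges and blocks refer to the underlying simple undirected graph. An \emph{oriented tree} is an orientation of a tree, so it has no digon. It is a \emph{rooted directed tree} if it has only one source.

As in~\cite{CDFK}, a temporal digraph is given as $\D=(V,A_1,\dots,A_{\tmax})$, where $A_\theta$ lists the arcs active at time-step $\theta$. Its \emph{underlying digraph} is $D=(V,\bigcup_\theta A_\theta)$, and its \emph{labelling} gives each arc $a$ of $D$ the nonempty set $\lambda(a)=\{\theta: a\in A_\theta\}$. A pair $(a,\theta)$ with $\theta\in\lambda(a)$ is a \emph{time-arc}; there are $m$ of them. For running times we work on a word RAM and assume that empty sets $A_\theta$ have been deleted, so $\tmax\le m$. If the labels are instead listed arc by arc, they must first be sorted. For polynomially bounded integers this takes linear time.

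A \emph{temporal path} is a directed path of $D$, possibly a single vertex, with a choice of one label per arc that strictly increases along the path. Two vertices are \emph{temporally connected} if some temporal path contains both. The \emph{connectivity graph} $G$ of $\D$, introduced in~\cite{CDFK}, has vertex set $V$ and joins the distinct temporally connected vertices. Temporal antichains are the independent sets of $G$. Clearly $\alpha(S)\le\pc(S)$ for all $S$.

Covering a subset reduces to covering all vertices.

\begin{lemma}\label{lem:leaves}
Let $S\subseteq V$. Obtain $\D'$ from $\D$ by adding, for each $v\in V\setminus S$, a new vertex $v'$ and an arc $vv'$ with label $1$. Then a minimum temporal path cover of $\D'$ has size $\pc(S)+|V\setminus S|$, and a maximum temporal antichain of $\D'$ has size $\alpha(S)+|V\setminus S|$.
\end{lemma}

\begin{proof}
The only temporal paths through $v'$ have vertex set $\{v'\}$ or $\{v,v'\}$. So each $v'$ needs a path of its own, which can cover $v$ but no vertex of $S$. This gives the first equality. An antichain contains at most one of $v$ and $v'$, and all new vertices can be added to any antichain in $S$. This gives the second.
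\end{proof}

We need three known results.

\begin{theorem}[\cite{BCK}]\label{thm:flow}
A minimum-cost integral flow in a network with $s$ arcs, whose demands, capacities and costs are integers of absolute value at most $W\ge2$, can be computed deterministically in time $s^{1+o(1)}\log^2 W$.
\end{theorem}

\begin{theorem}[\cite{Lovasz}; see also {\cite[Section 5.5]{Diestel}}]\label{thm:perfect}
A graph is perfect if and only if, in each induced subgraph, the independence number equals the minimum number of cliques covering the vertices. The union of two perfect graphs whose intersection is complete (or empty) is perfect.
\end{theorem}

\begin{theorem}[\cite{Tovey}]\label{thm:sat}
Satisfiability of CNF formulas in which every variable occurs at most three times is NP-complete.
\end{theorem}

\section{\TPC on oriented trees and transit-free digraphs}\label{sec:alg}

This section proves our two algorithmic theorems.

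\thmtrees*
\thmfree*

Fix $\D$ with $D$ transit-free, and fix $S\subseteq V$. Components can be treated separately, so assume that $D$ is connected. Any two arcs of a block lie on a common cycle, and the arcs that a path has in one block are consecutive. This gives the following.

\begin{observation}\label{obs:blocks}
Every vertex of a block $B$ is a source or a sink of $B$. Hence a directed path uses at most one arc of each block, and there is at most one directed path from one vertex to another.
\end{observation}

Choose a root vertex $r$. The \emph{top} of a block is its vertex closest to $r$. The \emph{child blocks} of a vertex $v$ are the blocks with top $v$. Each $v\ne r$ lies in exactly one other block, its \emph{parent block}. We call $v$ \emph{upward} if $v=r$ or $v$ is a source of its parent block, and \emph{downward} otherwise. Define recursively
\[
V_v=\{v\}\cup\bigcup_{B\text{ child block of }v}V_B,
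\qquad
V_B=\bigcup_{w\in V(B),\ w\text{ not the top of }B}V_w .
\]
These unions are disjoint, and $V_r=V$.

Put $\tinf=\tmax+1$, and call the integers $0,\dots,\tinf$ \emph{times}. For a temporal path $P$, let $\arr(P)$ be the label of its last arc and $\dep(P)$ the label of its first arc. If $P$ is a single vertex, put $\arr(P)=0$ and $\dep(P)=\tinf$. We say that $x$ \emph{reaches $v$ before $t$} if some temporal path $P$ from $x$ to $v$ has $\arr(P)<t$. Likewise, $v$ \emph{reaches $x$ after $t$} if some temporal path $P$ from $v$ to $x$ has $\dep(P)>t$.

\begin{definition}\label{def:cert}
Let $W\subseteq V$ and $v\in V$. Let $\C$ be a family of temporal paths inside $W\cup\{v\}$ that covers $S\cap W$, and let $\Op\subseteq\C$ be a subfamily, whose members we call \emph{open}.

The pair $(\C,\Op)$ is an \emph{arrival certificate} for $(W,v)$ if all open paths end at $v$ and, for every time $t$, there is a temporal antichain $X(t)\subseteq S\cap W$ of $\D$ such that
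\begin{enumerate}
\item[\textup{(A1)}] no vertex of $X(t)$ reaches $v$ before $t$, and
\item[\textup{(A2)}] $|X(t)|\ge|\C|-|\{P\in\Op:\arr(P)<t\}|$.
\end{enumerate}
It is a \emph{departure certificate} for $(W,v)$ if all open paths start at $v$ and, for every time $t$, there is a temporal antichain $X(t)\subseteq S\cap W$ of $\D$ such that $v$ reaches no vertex of $X(t)$ after $t$, and $|X(t)|\ge|\C|-|\{P\in\Op:\dep(P)>t\}|$.
\end{definition}

Reversing all arcs and replacing each time $t$ by $\tinf-t$ exchanges the two notions. We refer to this as \emph{symmetry}. Working towards the root, we construct:
\begin{itemize}
\item for each vertex $v$, a certificate for $(V_v,v)$, of arrival type if $v$ is upward and of departure type otherwise;
\item for each block $B$ with top $v$, a certificate for $(V_B,v)$, of arrival type if $v$ is a sink of $B$ and of departure type otherwise.
\end{itemize}
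We call these the certificates \emph{of $v$} and \emph{of $B$}, and write $X_v(t)$ and $X_B(t)$ for their antichains.

\subsection{The case of a vertex}\label{sec:vertex}

\begin{lemma}\label{lem:vertex}
A certificate of a vertex $v$ can be built from certificates of its child blocks.
\end{lemma}

\begin{proof}
By symmetry, assume that $v$ is upward. Let $N$ be the total number of paths in the certificates of the child blocks. Let $\A$ and $\Z$ be the families of open paths in the arrival certificates and in the departure certificates, respectively.

\medskip\noindent\textbf{Case 1: $v\in S$ and $\A=\Z=\emptyset$.} Keep the $N$ paths, and add the one-vertex path $v$ as the only open path. Let $Y$ be the union of the sets $X_B(\tinf)$ over the arrival certificates and the sets $X_B(0)$ over the departure certificates. Then $|Y|\ge N$. No vertex of $Y$ is temporally connected to $v$, and every path between two different sets $V_B$ contains $v$. So $Y\cup\{v\}$ is a temporal antichain. The sets $X_v(0)=Y\cup\{v\}$ and $X_v(t)=Y$ for $t\ge1$ satisfy (A1) and (A2).

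\medskip\noindent\textbf{Case 2: $v\notin S$ or $\A\cup\Z\neq\emptyset$.} Now the $N$ paths already cover $S\cap V_v$. Start with an empty stack, and do the following for each time $\theta$ in increasing order.
\begin{enumerate}
\item For each $Q\in\Z$ with $\dep(Q)=\theta$: if the stack is nonempty, pop a path $P$ and match it with $Q$.
\item Push every $P\in\A$ with $\arr(P)=\theta$.
\end{enumerate}
A matched pair satisfies $\arr(P)<\dep(Q)$, and $P$ and $Q$ share only $v$. So we can replace the pair by its concatenation. If there are $\mu$ pairs, this leaves a family $\C$ of $N-\mu$ paths. Let $\Op$ consist of the paths that remain on the stack.

Fix a time $t$. Let $\sigma$ be the least value $\arr(P)\ge t$ with $P\in\Op$, or $\sigma=\tinf$ if there is none. Put
\[X_v(t)=\bigcup_{B\text{ child block of }v}X_B(\sigma).\]
A temporal path between vertices of two different sets $X_B(\sigma)$ would enter $v$ at a time at least $\sigma$ and leave it at a time at most $\sigma$. This is impossible, so $X_v(t)$ is an antichain. A vertex of $X_B(\sigma)$ can reach $v$ only if $v$ is a sink of $B$, and then not before $\sigma\ge t$. This proves (A1).

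Let $\A'=\{P\in\A:\arr(P)<\sigma\}$ and $\Z'=\{Q\in\Z:\dep(Q)>\sigma\}$. Then $|X_v(t)|\ge N-|\A'|-|\Z'|$. If $\Z'\neq\emptyset$, then $\sigma<\tinf$, so some path pushed at time $\sigma$ is never popped. Each path of $\Z'$ is therefore matched, and its partner lay above that path on the stack, so the partner is not in $\A'$. It follows that $\Z'$ and the matched paths of $\A'$ together have at most $\mu$ members. The unmatched paths of $\A'$ are in $\Op$, and they arrive before $t$ by the choice of $\sigma$. This proves (A2).
\end{proof}

\subsection{The case of a block}\label{sec:block}

\begin{lemma}\label{lem:block}
A certificate of a block $B$ can be built from certificates of the vertices of $B$ other than its top.
\end{lemma}

\begin{proof}
By symmetry, assume that the top $v$ is a sink of $B$. Let $B^+$ be the set of sources of $B$, and let $B^-$ be the set of sinks other than $v$. The vertices of $B^+$ have arrival certificates; let $\A$ be the family of their open paths. The vertices of $B^-$ have departure certificates; let $\Z$ be the family of their open paths. Let $N$ be the total number of paths in all these certificates.

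Define a bipartite graph $\Gamma$ with sides $\A$ and $\Z$. A path $P\in\A$ ending at $u$ is adjacent to a path $Q\in\Z$ starting at $y$ if $uy$ is an arc with a label $\theta$ such that $\arr(P)<\theta<\dep(Q)$. For $P\in\A$ ending at $u$, let $\kappa(P)$ be the least label of $uv$ that exceeds $\arr(P)$. If there is no such arc or label, put $\kappa(P)=\tinf$.

Among the maximum matchings of $\Gamma$, choose $M$ to minimize the sum of $\kappa$ over the unmatched paths of $\A$. Join each matched pair into one temporal path. Extend each unmatched $P\in\A$ with $\kappa(P)<\tinf$ to $v$, using the label $\kappa(P)$. The extended paths form $\Op$. The resulting family $\C$ covers $S\cap V_B$ and has $N-|M|$ paths.

Fix a time $t$. Let $R$ be the set of vertices of $\Gamma$ reachable by an $M$-alternating path, possibly trivial, from an unmatched $P\in\A$ with $\kappa(P)\ge t$. It has the following properties.
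\begin{enumerate}
\item[(i)] Every neighbour of a member of $R\cap\A$ is in $R$. Every member of $R\cap\Z$ is matched, because $M$ is maximum, and its partner is in $R$.
\item[(ii)] Every $P\in R\cap\A$ has $\kappa(P)\ge t$. Otherwise, switching $M$ along an alternating path that leads to $P$ would lower the sum minimized by $M$.
\end{enumerate}
For $u\in B^+$, let $t_u$ be the least $\arr(P)$ over the paths $P\in R\cap\A$ ending at $u$. For $y\in B^-$, let $t_y$ be the least $\theta$ such that $\theta\in\lambda(uy)$ and $\theta>t_u$ for some $u\in B^+$. In both cases an empty minimum is $\tinf$. Put
\[X_B(t)=\bigcup_{w\in B^+\cup B^-}X_w(t_w).\]

Consider a temporal path between vertices of two different sets of this union. By Observation~\ref{obs:blocks}, it goes from $X_u(t_u)$ to $X_y(t_y)$ through an arc $uy$, with $u\in B^+$ and $y\in B^-$. The label $\theta$ that it uses there satisfies $t_u<\theta<t_y$, contrary to the definition of $t_y$. So $X_B(t)$ is an antichain.

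A temporal path from $X_B(t)$ to $v$ starts in some $X_u(t_u)$ with $u\in B^+$, and uses $uv$ with a label $\theta>t_u$. Then $t_u<\tinf$, so $t_u=\arr(P)$ for some $P\in R\cap\A$ ending at $u$. By (ii), $\theta\ge\kappa(P)\ge t$. This proves (A1).

A path of $\A$ that arrives at $u$ before $t_u$ is not in $R$. A path of $\Z$ that leaves $y$ after $t_y$ is adjacent to a member of $R\cap\A$, by the definition of $t_y$, and so it is in $R$. Hence
\[|X_B(t)|\ge N-|\A\setminus R|-|\Z\cap R|.\]
By (i), each edge of $M$ has exactly one end in $(\A\setminus R)\cup(\Z\cap R)$, and the unmatched members of this set are in $\A\setminus R$. These members have $\kappa<t$, so they were extended to open paths that arrive before $t$. This proves (A2).
\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{thm:trees} and~\ref{thm:free}}

Lemmas~\ref{lem:vertex} and~\ref{lem:block} yield an arrival certificate $(\C,\Op)$ for $(V,r)$. By (A2) with $t=0$,
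\[\pc(S)\le|\C|\le|X_r(0)|\le\alpha(S)\le\pc(S).\]
So $\pc(S)=\alpha(S)$, and both $\C$ and $X_r(0)$ are optimal. It remains to bound the running time. We compute $\C$ in a bottom-up pass and $X_r(0)$ in a top-down pass. In the latter, each vertex and each block is asked for its antichain at only one time. We describe the steps for upward vertices and for blocks whose top is a sink; the others are symmetric.

\medskip\noindent\emph{Data structures.} The blocks are found in linear time. Let $m_v$ be the number of time-arcs incident with $v$, so that $\sum_v m_v=2m$. The \emph{timeline} of $v$ is the sorted list of the times $0$ and $\tinf$ and the labels of the arcs at $v$. One pass through $A_1,\dots,A_{\tmax}$ builds all timelines, with pointers in both directions between each time-arc and its two entries.

The time at which an open path arrives at or departs from $v$ is an entry of the timeline of $v$. We keep the open paths in \emph{buckets}, one per entry and direction. A bucket is a linked list together with its size, so two buckets can be merged in constant time. An open path stores only its far end-vertex. Its other end-vertex is written down when it is \emph{closed}, meaning that it stops being open, whether matched or not. At most $n$ paths are ever created, all in Case~1 of Lemma~\ref{lem:vertex}, and each is closed at most once. So all closings together cost $\bigO(n)$, and there are at most $n$ matched pairs in total.

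\medskip\noindent\emph{Vertices.} We sweep the timeline of $v$ and push whole nonempty buckets on the stack. Apart from closings, this takes time $\bigO(1+m_v)$. We record which buckets are nonempty at the end. In the top-down pass, one scan of this record finds $\sigma$.

\medskip\noindent\emph{Bridges.} If $B$ is a single arc $uv$, then $\Z$ and $M$ are empty. The function $\kappa$ is constant on each bucket of $u$, and one backward scan of the timeline of $u$ computes it. Each bucket is either merged into the bucket of $v$ at time $\kappa$, or has its paths closed. In the top-down pass, $t_u$ is the first entry whose bucket was nonempty and has $\kappa\ge t$, or $\tinf$ if there is none. Both passes take time $\bigO(1+m_u)$, apart from closings.

Every block of a tree is a bridge, and each vertex has at most one parent block. The total time on a tree is thus $\bigO(n+m)$. Taking $S=V$ proves Theorem~\ref{thm:trees}.

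\medskip\noindent\emph{Other blocks.} Put $m_B=\sum_{w\in B^+\cup B^-}(1+m_w)$, so that $\sum_B m_B=\bigO(n+m)$. Compute $\kappa$ on all buckets as above. Build a network whose nodes are a source, a sink, and the timeline entries of the vertices of $B^+\cup B^-$. It has the following $\bigO(m_B)$ arcs:
\begin{itemize}
\item from each entry to the next entry of the same timeline, with capacity $n$ and cost $0$;
\item for each time-arc $(uy,\theta)$ of $B$ with $y\ne v$, from the entry of $u$ just before $\theta$ to the entry of $y$ just after $\theta$, with capacity $n$ and cost $0$;
\item from the source to the entry of each bucket of $\A$, with the size of the bucket as capacity and with cost $-\kappa$;
\item from the entry of each bucket of $\Z$ to the sink, with the size of the bucket as capacity and with cost $0$.
\end{itemize}
The entry of $P\in\A$ has a directed path to the entry of $Q\in\Z$ exactly when $P$ and $Q$ are adjacent in $\Gamma$. So an integral maximum flow of minimum cost describes a matching $M$ as required in Lemma~\ref{lem:block}. By Theorem~\ref{thm:flow}, it is found in time $m_B^{1+o(1)}\log^2(n+m+2)$. To extract $M$, we sweep each timeline once and assign a path of $\A$ and a path of $\Z$ to each unit of flow on a time-arc. This takes time $\bigO(m_B+|M|)$. The unmatched paths are then handled bucket by bucket, as for a bridge.

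In the top-down pass we search for $R$ implicitly. Initially, $t_u$ is the least arrival time of an unmatched path at $u$ with $\kappa\ge t$ (or $\tinf$), and every $t_y$ is $\tinf$. We apply two rules until nothing changes.
\begin{itemize}
\item When $t_u$ falls below a label $\theta$ of an arc $uy$ with $y\in B^-$, replace $t_y$ by $\min(t_y,\theta)$.
\item When $t_y$ falls below $\dep(Q)$ for a matched path $Q$ starting at $y$, whose partner $P$ ends at $u$, replace $t_u$ by $\min(t_u,\arr(P))$.
\end{itemize}
These rules follow the non-matching and matching edges of $\Gamma$, so they end with the values defined in Lemma~\ref{lem:block}. The values only decrease. Hence each entry, time-arc and matched pair is handled once, and the search takes time $\bigO(m_B+|M|)$. Summing over all blocks proves Theorem~\ref{thm:free}.\qed

\section{Dilworth digraphs}\label{sec:char}

\thmchar*

\subsection{The conditions are necessary}

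The counterexamples below use one label per arc, equal to $1$ or $2$. Two of them are shown in Figure~\ref{fig}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=Latex,
 w/.style={circle,draw,thick,inner sep=2pt},
 b/.style={circle,draw,thick,fill=black,inner sep=2pt}]
\node[b,label=left:$x$] (x) at (0,0) {};
\node[w,label=above:$v$] (v) at (1.5,0.8) {};
\node[b,label=right:$y$] (y) at (3,0) {};
\node[b] (u) at (1.5,-0.8) {};
\draw[->] (x) to node[above] {1} (v);
\draw[->] (v) to node[above] {2} (y);
\draw[->] (x) to node[below] {2} (u);
\draw[->] (u) to node[below] {2} (y);
\begin{scope}[xshift=6.5cm]
\node[b,label=left:$x$] (x2) at (0,0.8) {};
\node[w,label=above:$v$] (v2) at (1.5,0.8) {};
\node[b,label=right:$z$] (z2) at (3,0.8) {};
\node[b,label=right:$y$] (y2) at (1.5,-0.8) {};
\draw[->] (x2) to node[above] {1} (v2);
\draw[->] (v2) to node[above] {2} (z2);
\draw[->] (y2) to[bend left] node[left] {1} (v2);
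\draw[->] (v2) to[bend left] node[right] {2} (y2);
\end{scope}
\end{tikzpicture}
\caption{Violations of (C1) and (C2). In both, the set $S$ of black vertices has $\alpha(S)=1$ and $\pc(S)=2$.}\label{fig}
\end{figure}

Suppose that (C1) fails. Let $C$ be a shortest cycle of length at least three with a transit vertex $v$, and let $xv$ and $vy$ be its arcs at $v$. We first check that $C$ has no chord. A chord not incident with $v$ would give a shorter cycle through $xv$ and $vy$. A chord $vw$ would give a shorter cycle through $xv$ and $vw$, and a chord $wv$ one through $wv$ and $vy$. In each case $v$ would be a transit vertex of the shorter cycle.

If $C$ has odd length, give every arc of $D$ the label $1$, and let $S=V(C)$. If $C$ has even length, give $xv$ the label $1$ and all other arcs the label $2$, and let $S=V(C)\setminus\{v\}$. In the second case, every temporal path with more than one arc has the form $x,v,w$, so $G[S]$ consists of the path $C-v$ and the edge $xy$. In both cases $G[S]$ is an odd cycle, and no temporal path contains three vertices of $S$. Therefore $\alpha(S)=(|S|-1)/2<\pc(S)$.

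Now suppose that (C1) holds and that $v,x,y,z$ violate (C2). Give $xv$ and $yv$ the label $1$ and all other arcs the label $2$. The vertices of $S=\{x,y,z\}$ are pairwise temporally connected, so $\alpha(S)=1$. Any two of them are joined by a directed path with middle vertex $v$. By (C1), they therefore lie in three different components of $D-v$. No path contains all three, so $\pc(S)\ge2$.

\subsection{The conditions are sufficient}

In a temporal digraph, call a set $U$ of vertices \emph{good} if $\pc(S)=\alpha(S)$ for all $S\subseteq U$. This depends only on which subsets of $U$ lie on a temporal path.

\begin{lemma}\label{lem:good}
A set $U$ is good if and only if $G[U]$ is perfect and each of its cliques lies on a temporal path.
\end{lemma}

\begin{proof}
If $U$ is good, then each nonempty clique $S\subseteq U$ has $\pc(S)=\alpha(S)=1$, so it lies on a temporal path. Moreover, whenever all cliques of $G[U]$ lie on temporal paths, $\pc(S)$ is the clique cover number of $G[S]$ for each $S\subseteq U$. Both directions now follow from Theorem~\ref{thm:perfect}.
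\end{proof}

Let $D$ satisfy (C1) and (C2), and fix a labelling. We show that $V$ is good by induction on the number of digons. Both conditions are inherited by subdigraphs, and we may assume that $D$ is connected. If there is no digon, Theorem~\ref{thm:free} applies.

The edge underlying a digon is a bridge. Indeed, if it lay on a longer cycle, one of its two arcs would give that cycle a transit vertex. Choose a maximal path $\Pi=p_0\dots p_k$, with $k\ge1$, whose edges all underlie digons and whose inner vertices have degree two. Then $V$ is partitioned into $V(\Pi)$, the set $L$ of vertices on the side of $p_0$, and the set $R$ of vertices on the side of $p_k$.

\begin{claim}\label{cl:dir}
The arcs between $L$ and $p_0$ either all enter $p_0$ or all leave $p_0$. The same holds for $R$ and $p_k$.
\end{claim}

\begin{proof}
Suppose that $p_0$ has an in-neighbour and an out-neighbour in $L$. If it has at least two neighbours in $L$, these can be chosen distinct, and together with $p_0$ and $p_1$ they violate (C2). Otherwise $p_0$ has degree two and forms a digon with its neighbour in $L$. This contradicts the maximality of $\Pi$.
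\end{proof}

\noindent\textbf{Case 1: some temporal path meets both $L$ and $R$.} Say it goes from $L$ to $R$. It contains all of $\Pi$, traversed from $p_0$ to $p_k$. By Claim~\ref{cl:dir}, no arc goes from $R$ to $p_k$ or from $p_0$ to $L$. So a temporal path that uses an arc $p_{i+1}p_i$ stays inside $V(\Pi)$. Deleting all these arcs thus does not change which vertex sets lie on a temporal path, and we conclude by induction.

\medskip\noindent\textbf{Case 2: no temporal path meets both $L$ and $R$.} Let $K_L$ be the set of vertices of $\Pi$ that are temporally connected to a vertex of $L$. Define $K_R$ likewise. By Claim~\ref{cl:dir}, the temporal paths that meet $L$ all use $\Pi$ in the same direction. Each of them meets $\Pi$ in a set of the form $\{p_0,\dots,p_i\}$, or not at all. So $K_L$, if nonempty, lies on one of these paths, and it is a clique of $G$. Deleting the arcs of $\Pi$ of the other direction does not change which subsets of $L\cup K_L$ lie on a temporal path. By induction, $L\cup K_L$ is good. Similarly, $K_R$ is a clique and $R\cup K_R$ is good.

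The set $V(\Pi)$ is also good. Each temporal path meets $\Pi$ in consecutive vertices. Given $S\subseteq V(\Pi)$, repeatedly take the first uncovered vertex of $S$, and cover it by a temporal path that extends as far as possible towards $p_k$. The vertices taken form a temporal antichain, with one vertex per path.

In $G$, all neighbours of $L$ lie in $L\cup K_L$, and all neighbours of $R$ lie in $R\cup K_R$. So $G$ is obtained by gluing $G[L\cup K_L]$ and $G[R\cup K_R]$ to $G[V(\Pi)]$ along the cliques $K_L$ and $K_R$. By Lemma~\ref{lem:good} and Theorem~\ref{thm:perfect}, $G$ is perfect. Each clique of $G$ lies in one of the three pieces, and hence on a temporal path. By Lemma~\ref{lem:good}, $V$ is good. This completes the proof of Theorem~\ref{thm:char}.\qed

\section{\TPC on tree-closed classes}\label{sec:dich}

\thmdich*

Part (a) follows from Theorem~\ref{thm:free}. For part (b), fix $H\in\K$ and a cycle $C$ of $H$ that is not antidirected. Note that attaching a leaf to a member of $\K$, by an arc of either direction, gives a member of $\K$.

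If $C$ has length at least three, then $H$ violates (C1). If $C$ is a digon, attaching an in-leaf and an out-leaf to one of its vertices gives a digraph that violates (C2). In both cases, Theorem~\ref{thm:char} and Lemma~\ref{lem:leaves} show that the Dilworth property fails.

Membership in NP is clear. By Lemma~\ref{lem:leaves}, it remains to show that deciding whether $\pc(S)\le k$ is NP-hard when the underlying digraph is in $\K$.

\subsection{The construction}

We reduce from the problem in Theorem~\ref{thm:sat}. We first remove tautological clauses and repeated literals, repeatedly eliminate pure literals, and negate variables where needed. We may then assume that each variable $x_i$ ($i\ge1$) has one negative occurrence and one or two positive occurrences, all in different clauses, and that no clause is empty.

Put $K=2|V(C)|$. The variable $x_i$ owns the \emph{window} of labels $6Ki+\theta$ with $0\le\theta\le5K$, and we call $\theta$ the \emph{local time}. Each occurrence $o$ of a variable gets an interval of local times:
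\[
[a_o,b_o]=\begin{cases}
[K,4K]&\text{for the negative occurrence,}\\
[K,2K]&\text{for the first positive occurrence,}\\
[3K,4K]&\text{for the second positive occurrence, if there is one.}
\end{cases}
\]
The two positive intervals are disjoint, and both lie in the negative one.

A \emph{starter} at a vertex $w$ is a new leaf with an arc to $w$, and a \emph{finisher} at $w$ is a new leaf with an arc from $w$. Each of these arcs has a single label. Its local time is $0$ for a starter and $5K$ for a finisher, with one exception stated below.

We begin with a vertex $c$, the \emph{hub}. Each variable gets a starter and a finisher at $c$, labelled in its window. Each clause $j$ gets a gadget attached at $c$, containing a \emph{checkpoint} $h_j$. The labels and leaves added for an occurrence $o$ belong to the window of its variable.

\medskip\noindent\textbf{Case 1: $C$ is a directed cycle (possibly a digon).} The gadget consists of two copies of $H$ that share one vertex $h_j$. The first copy of $C$ passes through $c$ and $h_j$, and the second passes through $h_j$ and another vertex $u_j$. The arcs of the two cycles split into a directed path $E_j$ from $c$ to $u_j$ and a directed path $E_j'$ from $u_j$ to $c$. Both pass through $h_j$. For each occurrence $o$ in clause $j$:
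\begin{itemize}
\item add a starter and a finisher at $u_j$;
\item label the arcs of $E_j$, in order, by consecutive local times beginning with $a_o$;
\item label the arcs of $E'_j$, in order, by consecutive local times ending with $b_o$.
\end{itemize}

\noindent\textbf{Case 2: $C$ is not a directed cycle.} Then $C$ has sources $s_1,\dots,s_q$ and sinks $z_1,\dots,z_q$ for some $q\ge1$. Its arcs split into directed paths $F_p$ from $s_p$ to $z_p$ and $F'_p$ from $s_{p+1}$ to $z_p$, for $1\le p\le q$, where $s_{q+1}=s_1$. Choose the numbering so that $F_1$ has an inner vertex. The gadget is one copy of $H$ with $s_1$ identified with $c$, and $h_j$ is an inner vertex of its path $F_1$. For each occurrence $o$ in clause $j$:
\begin{itemize}
\item add a starter at every $s_p$ and a finisher at every $z_p$, where the starter at $s_1=c$ has local time $b_o$ instead of $0$, and counts as part of the gadget;
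\item label the arcs of each $F_p$, in order, by consecutive local times beginning with $a_o$;
\item label the arcs of each $F'_p$, in order, by consecutive local times beginning with $b_o+1$.
\end{itemize}

In both cases, all local times on the cycles lie strictly between $0$ and $5K$. Arcs of the copies of $H$ that are not on the copies of $C$ get the label $1$, which precedes all windows. The underlying digraph is built from copies of $H$ and single arcs by $1$-sums, so it is in $\K$. The construction takes polynomial time.

Let $S$ consist of all starters, finishers and checkpoints, and let $k$ be the number of starters. Each window has as many finishers as starters. We show that $\pc(S)\le k$ if and only if the formula is satisfiable.

\subsection{Completion of the proof of Theorem~\ref{thm:dich}}

($\Leftarrow$) Fix a satisfying assignment. In each window, we link the starters bijectively to the finishers.

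For a false occurrence, we link its own starters and finishers. In Case~1 the link has middle vertex $u_j$, and in Case~2 the links follow the paths $F'_p$.

The true occurrences of a variable have disjoint intervals, and we handle them in increasing order. We maintain one path that waits at $c$; initially this is the path from the starter of the variable. For a true occurrence $o$ in clause $j$, the waiting path leaves $c$ at time $a_o$. It follows $E_j$ or $F_1$, covers $h_j$, and ends at a finisher of $o$. In Case~1, the starter at $u_j$ sends a path along $E'_j$. In Case~2, the starters at $s_2,\dots,s_q$ send paths along $F_2,\dots,F_q$ to their finishers, and the starter at $s_1$ sends a path to $c$. In both cases a new path arrives at $c$ at time $b_o$ and becomes the waiting path. The last waiting path ends at the finisher of the variable.

No path repeats a vertex, since the occurrences of a variable lie in different clauses. Every clause has a true occurrence, so these $k$ temporal paths cover $S$.

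\medskip
($\Rightarrow$) Suppose that at most $k$ temporal paths cover $S$. A path contains at most one starter and at most one finisher. So there are exactly $k$ paths, and they link the starters bijectively to the finishers. In particular, none of them uses the label $1$. The window of a path's finisher is no earlier than the window of its starter. The window indices have the same sum over the starters as over the finishers, so each path stays in a single window.

Call an occurrence of $x_i$ in clause $j$ \emph{used} if a path in the window of $x_i$ contains $h_j$. The gadget of clause $j$ has labels only in the windows of the variables of that clause. Hence every clause has a used occurrence.

\begin{claim}\label{cl:gadget}
Let $o$ be an occurrence of $x_i$, and consider the paths in the window of $x_i$.
\begin{enumerate}
\item[(i)] As many paths go from $c$ into the gadget of $o$ as arrive at $c$ from that gadget.
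\item[(ii)] The former leave $c$ no later than $b_o+1$, and the latter arrive at time $b_o$.
\item[(iii)] If $o$ is used, then a path goes from $c$ into the gadget at time $a_o$.
\end{enumerate}
\end{claim}

\begin{proof}
In this window the gadget has as many starters as finishers. It is attached only at $c$, which each path visits at most once. This gives (i), and (ii) can be read from the labels.

For (iii) in Case~1, suppose that no path goes from $c$ into the gadget. By (i), no path arrives at $c$ from it either. Then the only path that meets the gadget outside $c$ joins its starter to its finisher. Both are leaves at $u_j$, so this path misses $h_j$. Thus, if $o$ is used, some path enters from $c$, and $a_o$ is the only possible time. In Case~2, the inner vertices of $F_1$ have no starters. So a path through $h_j$ has followed $F_1$ from $c$, which it left at time $a_o$.
\end{proof}

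\begin{claim}\label{cl:conflict}
A negative and a positive occurrence of the same variable are not both used.
\end{claim}

\begin{proof}
Suppose that $o^-$ and $o^+$ are both used, and put $\theta=a_{o^+}\in\{K,3K\}$. For each occurrence $o$ of the variable, let $\delta_o$ be the number of paths of the window that go from $c$ into its gadget at a time at most $\theta$, minus the number that arrive at $c$ from its gadget before $\theta$. A path must arrive at $c$ before it leaves, and the only other path arriving at $c$ comes from the starter of the variable. Hence $\sum_o\delta_o\le1$.

Note that $\theta\neq b_o$ for all $o$. If $\theta>b_o$, then $\delta_o=0$ by Claim~\ref{cl:gadget}(i) and~(ii). If $\theta<b_o$, then nothing is subtracted, so $\delta_o\ge0$. Both $o^-$ and $o^+$ satisfy $a_o\le\theta<b_o$, so both have $\delta_o\ge1$ by Claim~\ref{cl:gadget}(iii). The sum is at least $2$, a contradiction.
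\end{proof}

Set a variable to false if its negative occurrence is used, and to true otherwise. By Claim~\ref{cl:conflict}, every used occurrence is true, so the formula is satisfied.\qed

\section{\TDPC on temporal oriented trees}\label{sec:disjoint}

\cordisjoint*

\begin{proof}
Root the tree, at its source if it is a rooted directed tree. Use Theorem~\ref{thm:trees} to compute a cover by $\alpha(V)$ paths. The \emph{apex} of a path is its vertex closest to the root. This is the last vertex at which the path, or its two halves, were open, so the algorithm can record it. Bucket-sort the paths by nondecreasing depth of the apex.

Suppose that a path $P$ meets an earlier path $P'$ at a vertex $w$. Both apices are ancestors of $w$, and the apex of $P'$ is no deeper. So $P'$ contains the part of $P$ between $w$ and the apex of $P$. Thus the vertices of $P$ that lie on earlier paths form a subpath containing its apex, or there are none. Deleting them leaves at most two temporal paths, and the first path is left whole. This gives a partition into at most $2\alpha(V)-1$ temporal paths. In a rooted directed tree the apex is an end-vertex, so each path leaves at most one piece. There are then exactly $\alpha(V)$ pieces, since no cover is smaller.

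We find the pieces of $P$ by walking up from its ends, until we reach the apex or a vertex already taken. On each piece we choose labels greedily, always taking the earliest possible one. The pieces are disjoint, so the total time is $\bigO(n+m)$.
\end{proof}

Vertex-disjoint paths are temporally disjoint, and every cover has at least $\alpha(V)$ paths. This gives the consequences stated in the introduction. The bound $2\alpha(V)-1$ is best possible even for temporally disjoint covers, as the stars constructed in~\cite{CDFK} need that many paths.

\section{Conclusion}\label{sec:concl}

\TPC takes linear time on temporal oriented trees. Among DAGs, the temporal form of Dilworth's theorem holds for all labellings and all vertex sets precisely when every cycle is antidirected. For tree-closed classes, the same condition separates almost-linear time from NP-completeness.

Some questions remain. For Dilworth digraphs with digons we proved only the min--max equality. The optimum value is then computable in polynomial time by~\cite{Cioni}, and it would be good to extend the almost-linear algorithm to them. We have not characterized the individual digraphs on which the equality holds for the whole vertex set alone. For \TDPC, an analogue of Theorem~\ref{thm:char} is open, and we do not know whether the approximation ratio $2$ on temporal oriented trees can be improved in polynomial time.

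\end{document}
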